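# Invariance of the Kodaira dimension in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth projective family of $n$-folds over a DVR of characteristic $p>0$. We show that if the special fiber has Kodaira dimension at least $n-1$, then the generic fiber has the same Kodaira dimension. The same holds, for any Kodaira dimension, when the special fiber is a good minimal model whose general Iitaka fiber $F$ satisfies $h^1(F,\mathcal O_F)\le 1$. We use neither the Minimal Model Program, nor abundance, nor resolution of singularities. The Iitaka fibers are moved out of the special fiber by a height argument over a complete curve.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Twisted extension with linear growth. 4. Unipotent sheaves along an Iitaka fiber. 5. Algebraization of Iitaka fibers. 6. Proofs. 7. Two examples.

## 1. Introduction

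Plurigenera are constant in smooth projective families of complex varieties, by Siu's theorem [Siu98, Siu02]. In characteristic $p>0$ they can jump, and Brivio showed that they can do so in all sufficiently divisible degrees, even for smooth good minimal models [Bri, Theorem 7.1]. What is expected to survive is the invariance of the Kodaira dimension.

For surfaces this is a theorem of Katsura and Ueno [KU85]. In any dimension, Brivio deduced it from the MMP and Abundance Conjectures for the family [Bri, Theorem 1.1], following Nakayama's approach in characteristic zero [Nak86]. He also proved it unconditionally when the special fiber is a good minimal model whose Iitaka fibration $f$ satisfies $R^1f_*\mathcal O=0$ everywhere [Bri, Theorem 1.2]. That hypothesis removes all obstructions to deforming $f$, and it excludes elliptic fibrations. Abundance in characteristic $p$ has recently been proved for threefolds outside small characteristics [BWX26, OAI26], but it is open in higher dimension.

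We prove invariance in every dimension, without conjectural input, in a range where the obstruction groups do not vanish.

**Theorem 1.1.** *Let $S$ be the spectrum of a DVR of characteristic $p>0$, with closed point $s$ and generic point $\eta$. Let $X\to S$ be smooth and projective, with geometrically connected fibers of dimension $n$. If $\kappa(X_s)\ge n-1$, then $\kappa(X_\eta)=\kappa(X_s)$.*

The canonical divisor is not assumed to be nef here. For smaller Kodaira dimension we need a definition. A Cartier divisor $L$ on a smooth projective variety over an algebraically closed field is *generically semiample* if, for some $r\ge1$, the system $|rL|$ is free on a dense open set $U$ and defines a proper morphism $f\colon U\to Z$ onto a locally closed subvariety of projective space, with $f_*\mathcal O_U=\mathcal O_Z$. Then $\dim Z=\kappa(L)$. We write $\operatorname{irr}(L)$ for $h^1(F,\mathcal O_F)$, where $F$ is a general scheme-theoretic fiber of $f$. Semiample divisors are generically semiample.

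**Theorem 1.2.** *Let $X\to S$ be a family as in Theorem 1.1. Suppose that the canonical divisor of the geometric special fiber is generically semiample, with $\operatorname{irr}\le1$. Then $\kappa(X_\eta)=\kappa(X_s)$. In particular, if moreover $K_{X_s}$ is semiample, then $K_{X_\eta}$ is nef and abundant.*

No condition is imposed on the degenerate Iitaka fibers, and the general one may be singular or non-reduced. The theorem covers elliptic and quasi-elliptic fibrations, and fibrations in K3 surfaces, Enriques surfaces, or Calabi–Yau varieties with $h^1(\mathcal O)=0$. The same proof gives a statement about arbitrary nef divisors.

**Theorem 1.3.** *Let $\mathcal X\to C$ be a surjective morphism from a projective variety to a smooth projective curve, over an algebraically closed field of characteristic $p>0$. Suppose it is smooth with connected fibers over a neighborhood of $s\in C$. Let $L$ be a nef Cartier divisor on $\mathcal X$ such that $L|_{X_s}$ is generically semiample with $\operatorname{irr}\le 1$. Then $L$ has the same Iitaka dimension on $X_s$ and on the generic fiber.*

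Theorem 1.3 is false in characteristic zero. It is also false if $L$ is only nef on the fibers (Section 7).

These results do not settle the invariance problem in full. The method stops at $\operatorname{irr}=1$, so abelian Iitaka fibers of dimension at least two are not covered. It does not apply in mixed characteristic, and it does not show that a power of a prescribed form extends.

Section 2 collects general lemmas. Section 3 extends pluricanonical forms, after a fixed ample twist, to a compactification of the family. Section 4 is the only place where $\operatorname{irr}\le1$ is used. Section 5 constructs subvarieties of the generic fiber that specialize to Iitaka fibers. Section 6 proves the theorems.

### 1.1. Outline of the proofs

We reduce to a family over a complete curve $C$. Păun's version [Pău07] of Siu's induction works with the Frobenius trace in place of vanishing theorems, in the manner of [Sch14]. It extends forms of degree $m$, twisted by a fixed ample divisor, with poles on $C$ that grow linearly in $m$. This is a height bound for the canonical class. When $\kappa(X_s)=n$ it already finishes the proof. The difficulty is to remove the twist when $\kappa(X_s)<n$.

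Take a section $x$ of the family passing through an Iitaka fiber $F\subset X_s$. Iterated extensions of $\mathcal O_F$ are modules over a ring that is commutative modulo the uniformizer $t$. In such a ring, $p^e$-th powers are central modulo $t^{p^e}$. If $h^1(\mathcal O_F)\le1$, each $e$ contributes a fixed amount, and adding these contributions gives ideals along $F$ that are far deeper along $x$ than along $X_s$.

After blowing up such an ideal, the height bound gives a big divisor that is negative on $x$. Its members must be very singular along $x$, and a locus of high multiplicity specializes to a union of Iitaka fibers. Repeating this inside that locus, we reach a subvariety specializing to a single fiber.

The gain of precision under Frobenius goes back to Keel [Kee99], and Totaro [Tot09] used it to move divisors. The global argument follows the pattern of algebraicity proofs in Diophantine geometry, such as [Bos01], and of Zhang's inequality on successive minima [Zha95]. The selection of the multiplicity locus is borrowed from Faltings' product theorem [Fal91] and from [EKL95].

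## 2. Preliminaries

### 2.1. Notation and conventions

Throughout, $k$ is an uncountable algebraically closed field of characteristic $p>0$. Varieties are integral. Pullbacks of divisors are often denoted by the same letter. We use the basic properties of the volume on projective varieties: birational invariance, continuity, and Siu's inequality [Laz04, §2.2]. They hold in every characteristic.

A *family* is a morphism $\mathcal X\to C$ over $k$, with a point $s\in C$, as in Theorem 1.3. We write $X_s$ for the fiber over $s$, and $t$ for a uniformizer at $s$. Put $\mathbb K=k(C)$ and fix an extension of $\operatorname{ord}_s$ to $\overline{\mathbb K}$. In Sections 2–5, $X$ denotes the geometric generic fiber.

A subvariety $V\subset X$ is defined over the function field of some finite cover $C'\to C$, and the valuation selects a point $s'$ over $s$. We denote by $\mathcal V$ the closure of $V$ in $\mathcal X\times_CC'$, and by $V_s\subset X_s$ the support of its fiber over $s'$. The set $V_s$ is independent of $C'$, connected, and of pure dimension $\dim V$. We call it the *specialization* of $V$.

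**Lemma 2.1.** *Let $x_0\in V_s$ be a closed point, and let $\Sigma$ be a countable union of proper closed subsets of $V$. Some closed point of $V\setminus\Sigma$ specializes to $x_0$.*

*Proof.* We may assume that $V$ is defined over $\mathbb K$ and that $\Sigma$ is Galois stable. Let $t,u_1,\dots,u_v$ be a system of parameters of $\mathcal O_{\mathcal V,x_0}$. For $a\in k^v$, the equations $u_i=a_it$ cut out a curve through $x_0$ that dominates $C$. Its generic point is a closed point of the generic fiber, sent to $a$ by the rational map $(u_i/t)_i$. Since $k$ is uncountable, we can choose $a$ outside the image of $\Sigma$. One of the conjugate geometric points so obtained specializes to $x_0$. ∎

### 2.2. Intersection numbers

We use the refined Bézout theorem in the following form [Ful98, §§12.2, 12.4].

**Lemma 2.2.** *Let $D_1,\dots,D_c$ be effective Cartier divisors on a projective variety $Y$, with each $\mathcal O(D_i)$ globally generated. Then $D_1\cdots D_c$ is the sum of the codimension $c$ components of $\bigcap D_i$, counted with their intersection multiplicities, and an effective class. If such a component $T$ meets the smooth locus of $Y$, its intersection multiplicity is at least $\prod_i\operatorname{mult}_TD_i$.*

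**Lemma 2.3.** *Let $\mathcal V\to C$ be a surjective morphism from a projective variety of dimension $v+1$. A $\mathbb Q$-Cartier divisor $B$ that is nef on all fibers and satisfies $B^{v+1}>0$ is big.*

*Proof.* Let $P$ be a fiber. If $B$ is relatively ample, then $B+bP$ is nef for $b\gg0$, and Siu's inequality gives
$$\operatorname{vol}(B)\ge(B+bP)^{v+1}-(v+1)b\,(B+bP)^vP=B^{v+1}.$$
The general case follows by continuity. ∎

### 2.3. Multiplicity loci

**Lemma 2.4.** *Let $V$ be a projective variety over an algebraically closed field, $L$ a Cartier divisor, and $A$ a very ample divisor. There are a smooth dense open set $V^\circ$ and an integer $c_V>0$ with the following property. For any $a,b\in\mathbb Z$, any nonzero $\tau\in H^0(V,aL+bA)$ and any $j\ge1$, there is a linear subsystem of $|aL+(b+c_Vj)A|$ such that:*

- *its base locus in $V^\circ$ is $\{y:\operatorname{mult}_y\tau\ge j\}$;*
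- *its members have multiplicity at least $\operatorname{mult}_y\tau-j$ at every $y\in V^\circ$.*

*Proof.* Choose $V^\circ$ with étale coordinates and with frames $e_L,e_A$, and write $\tau=\phi\,e_L^ae_A^b$. The Hasse derivatives $\partial^{[\alpha]}$ define a ring homomorphism $T(\psi)=\sum_\alpha\partial^{[\alpha]}\psi\cdot\xi^\alpha$ on the function field.

Cover $V$ by finitely many affine sets $\operatorname{Spec}R_i$ on which $L$ and $A$ are trivial. Then $\phi=\phi_iu_i^av_i^b$, where $\phi_i\in R_i$ and $u_i,v_i$ are rational functions independent of $\tau$. We apply Eisenstein's theorem on the denominators of algebraic power series to $u_i$, $v_i$ and generators of $R_i$. It gives $0\ne\beta_i\in R_i$ such that, after the substitution $\xi\mapsto\beta_i\xi$,
$$T(R_i)\subset R_i[[\xi]],\qquad T(u_i)/u_i,\ T(v_i)/v_i\in1+(\xi)R_i[[\xi]].$$

Choose $c_V$ and $0\neq\beta\in H^0(V,c_VA)$ divisible by $\beta_i$ on each chart. The sections $\beta^j(\partial^{[\alpha]}\phi)\,e_L^ae_A^b$ with $|\alpha|<j$ are then regular. They span the required system, once the zeros of $\beta$ are removed from $V^\circ$. ∎

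## 3. Twisted extension with linear growth

**Definition 3.1.** Let $\mathcal X\to C$ be a family, $L$ a Cartier divisor on $\mathcal X$, and $W\subset H^0(X_s,L)$ a nonzero subspace. The pair $(L,W)$ has the *extension property* if there are a very ample divisor $A$ on $\mathcal X$ and a very ample subspace $W_0\subset H^0(X_s,A)$ such that
$$W^l\cdot W_0\subset\operatorname{Im}\big(H^0(\mathcal X,lL+A)\to H^0(X_s,lL+A)\big)\qquad\text{for all }l\ge0.$$
Here $W^l$ is the span of the products of $l$ elements of $W$.

The extensions are required to be regular over the complete curve $C$. For the rest of this section, $\mathcal X$ is normal. We let $K$ be a Cartier divisor such that $K-K_{\mathcal X}$ is effective and supported on fibers other than $X_s$.

**Lemma 3.2.** *Let $N$ be a Cartier divisor on $\mathcal X$. Suppose that a subspace $\mathsf V\subset H^0(\mathcal X,N)$ restricts onto $\sigma\cdot H^0(X_s,B)$, where $B$ is very ample and $0\ne\sigma\in H^0(X_s,N-B)$. Suppose also that the Frobenius trace*
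$$H^0(X_s,K_{X_s}+p^eB)\to H^0(X_s,K_{X_s}+B)$$
*is surjective for all $e$. Then every element of $\sigma\cdot H^0(X_s,K_{X_s}+B)$ extends to a section of $K+2X_s+N$.*

*Proof.* Let $\mu\colon\mathcal Y\to\mathcal X$ be the normalized blowup of the base ideal of $\mathsf V$. This ideal restricts to the invertible ideal $(\sigma)$ on the smooth variety $X_s$. Hence the strict transform $Y$ of $X_s$ is isomorphic to $X_s$. The morphism $\phi\colon\mathcal Y\to C\times\mathbb P(\mathsf V)$ embeds $Y$ by $|B|$. It is quasi-finite at the generic point of $Y$.

Put $\mathcal M=\phi_*\omega_{\mathcal Y}(Y)$. The residue map $\mathcal M\to\omega_Y$ commutes with the Frobenius traces, as can be checked at the generic point of $Y$. It is nonzero, because $\mathcal Y$ is locally isomorphic at that point to the Stein factorization of $\phi$. On a smooth variety, the canonical sheaf has no proper nonzero coherent subsheaf stable under the trace, since regular rings are strongly $F$-regular. So $\mathcal M\to\omega_Y$ is surjective.

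The line bundle $\mathcal H=\mathcal O_C(s)\boxtimes\mathcal O(1)$ is ample. By Serre vanishing, $H^0(\mathcal M\otimes\mathcal H^{p^e})\to H^0(Y,K_Y+p^eB)$ is onto for $e\gg0$. Applying the trace shows that $H^0(\mathcal M\otimes\mathcal H)\to H^0(Y,K_Y+B)$ is onto. Now multiply by the equation of the fixed part of $\mu^*\mathsf V$, which restricts to $\sigma$, and push forward to $\mathcal X$. ∎

**Proposition 3.3.** *If $W=H^0(X_s,rK_{X_s})$ is nonzero, then $(r(K+2X_s),W)$ has the extension property.*

*Proof.* Choose $A$ very ample such that $H^0(\mathcal X,A)$ surjects onto $W_0=H^0(X_s,A)$, and such that each $B_j=A|_{X_s}+jK_{X_s}$ with $0\le j<r$ satisfies the hypotheses on $B$ in Lemma 3.2. The trace condition holds for sufficiently ample $A$, by Fujita vanishing [Fuj83] applied to the kernel of $\operatorname{Fr}_*\omega_{X_s}\to\omega_{X_s}$.

Let $\sigma$ be a product of $l$ nonzero elements of $W$. Suppose $\sigma H^0(B_0)$ extends to sections of $rl(K+2X_s)+A$. By $r$ applications of Lemma 3.2, $\sigma H^0(A+rK_{X_s})$ extends to sections of $r(l+1)(K+2X_s)+A$. This space contains $\sigma wH^0(B_0)$ for every $w\in W$, so we conclude by induction on $l$. ∎

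## 4. Unipotent sheaves along an Iitaka fiber

Let $\mathcal X\to C$ be a family. Let $f\colon U\to Z$ be a flat proper morphism from an open subset of $X_s$ to a smooth variety. Fix a closed fiber $F=f^{-1}(z)$ with
$$H^0(F,\mathcal O_F)=k,\qquad h^1(F,\mathcal O_F)\le1,$$
and let $\mathcal I_F\subset\mathcal O_{\mathcal X}$ be its ideal. Fix also a section $x\colon C\to\mathcal X$ with $x(s)\in F$.

**Theorem 4.1.** *There are positive integers $\ell,\rho$, with $\ell/\rho$ as large as we wish, and an ideal $\mathcal I\subset\mathcal O_{\mathcal X}$ cosupported on $F$, such that:*

1. *$\mathcal O_{\mathcal X}(-\ell X_s)\subset\mathcal I$, and $\mathcal I$ vanishes to order exactly $\ell$ along $x$ at $s$;*
2. *$\mathcal I_F^{\rho}\,\mathcal O_{X_s}\subset\mathcal I\,\mathcal O_{X_s}$;*
3. *the exceptional divisor $E_0$ of the blowup of $\mathcal I$ satisfies $E_0\cdot\Gamma\le0$ for every curve $\Gamma$ mapping into $F$.*

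Let $\mathcal C$ be the category of coherent sheaves on $\mathcal X$ that are iterated extensions of $\mathcal O_F$. Since $\operatorname{End}(\mathcal O_F)=k$, it is closed under kernels and cokernels, and $\mathcal O_F$ is its only simple object [Rin76, 1.2].

The scheme $F$ is a local complete intersection in $\mathcal X$. Its conormal bundle is an extension of $\mathcal O_F^{\dim Z}$ by $\mathcal O_F$. So this bundle is *unipotent*, that is, an iterated extension of trivial bundles. In particular $\mathcal O_{\mathcal X}/\mathcal I_F^a\in\mathcal C$ for all $a$.

**Lemma 4.2.** *The ratio*
$$\frac{\dim_kx^*\mathcal N}{\operatorname{length}_{\mathcal C}(\mathcal N/t\mathcal N)}$$
*is unbounded as $\mathcal N$ ranges over the nonzero objects of $\mathcal C$.*

*Proof. Step 1: translation into modules.* By [Gab62, IV.4], $\mathcal C$ is anti-equivalent to the category of finite-dimensional continuous left modules over a complete local $k$-algebra $B$, not necessarily commutative. The function $t$ defines a central element of $B$. Local coordinates $y_1,\dots,y_d$ at $z$ act naturally on the objects killed by $t$, so they define central elements of $B/tB$.

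Modules over $B/(t,y)$ correspond to unipotent bundles on $F$. The tangent space of this ring is therefore $H^1(F,\mathcal O_F)$, and the ring is topologically generated by the image of one element $\theta$ of the maximal ideal of $B$. Hence $B/tB$ is a quotient of $k[[y_1,\dots,y_d,\theta]]$. In particular $B/tB$ is commutative and $B$ is Noetherian.

It follows that $\operatorname{ad}(\theta)B\subset tB$. For $q=p^e$ we have $\operatorname{ad}(\theta^q)=\operatorname{ad}(\theta)^q$, and so
$$\theta^q\ \text{ is central modulo }t^q.\tag{4.1}$$

Let $\mathcal N$ be the sheaf corresponding to a module $N$. The functor $N\mapsto(x^*\mathcal N)^\vee$ is left exact, so it has the form $\operatorname{Hom}_B(Q,N)$ for a complete module $Q$. This module has three properties.

- It is cyclic, because $x^*\mathcal O_F=k$.
- The $y_i$ kill $Q/tQ$, because they vanish at $x(s)$.
- No power $t^a$ kills $Q$, because $x^*(\mathcal O_{\mathcal X}/\mathcal I_F^{a+1})=k[t]/(t^{a+1})$.

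Let $\bar Q$ be the quotient of $Q$ by its $t$-power torsion. Then $\bar Q\neq0$, the element $t$ is injective on $\bar Q$, and $\bar Q/t\bar Q$ is a nonzero cyclic $k[[\theta]]$-module. For a finite-dimensional quotient $N$ of $\bar Q$ we have
$$\dim x^*\mathcal N\ge\dim\operatorname{End}_B(N),\qquad\operatorname{length}_{\mathcal C}(\mathcal N/t\mathcal N)=\dim\ker(t|_N)=\dim N/tN.$$

*Step 2: counting endomorphisms.* If $\bar Q/t\bar Q$ is finite-dimensional, take $N=\bar Q/t^a\bar Q$. Then $\dim N/tN$ is independent of $a$, while $1,t,\dots,t^{a-1}$ are linearly independent endomorphisms.

Otherwise $\bar Q/t\bar Q\cong k[[\theta]]$. For $q=p^e$ put
$$N=\bar Q/(t^q\bar Q+\theta^q\bar Q).$$
This is a $B$-module by (4.1). The commuting elements $t,\theta$ form a regular sequence on $\bar Q$ with quotient $k$. So, if $\epsilon$ generates $\bar Q$, the elements $t^j\theta^i\epsilon$ with $0\le i,j<q$ form a basis of $N$. In particular $\dim N/tN=q$.

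Let $v_p$ be the $p$-adic valuation. By (4.1), the elements
$$t^{q-j}\theta^i,\qquad 0<i<q,\quad1\le j\le p^{v_p(i)},$$
are central modulo $t^q$. They give linearly independent endomorphisms of $N$, and their number is
$$\sum_{0<i<q}p^{v_p(i)}=e(p-1)p^{e-1}\ge\frac{eq}2 .$$
The ratio is thus at least $e/2$. ∎

*Proof of Theorem 4.1.* Take $\mathcal N$ from Lemma 4.2. Put $\ell=\dim x^*\mathcal N$ and $\rho=\operatorname{length}_{\mathcal C}(\mathcal N/t\mathcal N)$. Let $\mathcal F$ be the zeroth Fitting ideal of $\mathcal N$, and set
$$\mathcal I=\mathcal F+\mathcal O_{\mathcal X}(-\ell X_s).$$
Fitting ideals commute with base change, which gives (1). The Fitting ideal of an extension contains the product of the Fitting ideals of its two terms. Applying this on $X_s$ to a composition series of $\mathcal N/t\mathcal N$ gives (2).

For (3), let $\mu\colon\mathcal W\to\mathcal X$ be the blowup of $\mathcal I\mathcal F$, and write $\mathcal F\mathcal O_{\mathcal W}=\mathcal O(-E_1)$. Let $\gamma\colon\Gamma\to\mathcal W$ be a morphism from a smooth projective curve with $\mu\gamma(\Gamma)\subset F$. The line bundle $\mathcal O(-E_0)$ is a quotient of $\mathcal O(-E_1)\oplus\mathcal O(-\ell\mu^*X_s)$. So it suffices to show that $E_1\cdot\Gamma\le0$.

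The sheaf $\mathcal N'=\mu^*\mathcal N$ has invertible Fitting ideal, so it has projective dimension at most one by Cramer's rule. Choose a resolution $0\to\mathcal E_1\to\mathcal E_0\to\mathcal N'\to0$ by vector bundles. Then $\det\mathcal E_1=(\det\mathcal E_0)(-E_1)$. Pulling back to $\Gamma$ gives
$$-E_1\cdot\Gamma=\deg L_1\gamma^*\mathcal N'-\deg\gamma^*\mathcal N'.\tag{4.2}$$

The sheaves $L_i(\mu\gamma)^*\mathcal O_F$ are the pullbacks of $\bigwedge^i\mathcal I_F/\mathcal I_F^2$, so they are unipotent. Unipotent bundles on $\Gamma$ are closed under kernels, cokernels and extensions. Hence every $L_i(\mu\gamma)^*\mathcal N$ is unipotent. In particular $\deg\gamma^*\mathcal N'=0$. By the spectral sequence of the composition, $L_1\gamma^*\mathcal N'$ is a quotient of $L_1(\mu\gamma)^*\mathcal N$, so its degree is nonnegative. Now (3) follows from (4.2). ∎

## 5. Algebraization of Iitaka fibers

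**Setting 5.1.** Let $\mathcal X\to C$ be a family, and let $(L,W)$ have the extension property with respect to $A$ and $W_0$. Suppose that $W$ is free on a dense open set $U\subset X_s$ and defines a flat proper morphism $f\colon U\to Z$ onto a smooth locally closed subvariety of $\mathbb P(W)$. Suppose that every closed fiber $F$ is irreducible of dimension $g\ge1$, with $h^0(\mathcal O_F)=1$ and $h^1(\mathcal O_F)\le1$.

By the extension property, $|lL+A|$ is free along $U$ for every $l\geq 0$. It is therefore free at every point of $X$ that specializes into $U$.

Call a subvariety $V\subset X$ *saturated* if $V_s\cap U$ is nonempty and is a union of fibers of $f$. For example, $X$ is saturated.

**Theorem 5.2.** *In Setting 5.1, given countably many proper closed subsets of $X$, there is a subvariety $V\subset X$, contained in none of them, whose specialization is the support of a fiber of $f$.*

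We first produce divisors of high multiplicity on saturated subvarieties.

**Proposition 5.3.** *Let $V$ be saturated of dimension $v>g$, and let $x$ be a smooth closed point of $V$ that specializes into $U$. There is $\sigma_0>0$ such that, for all $l\gg0$, some effective $\mathbb Q$-Cartier divisor $D\sim_{\mathbb Q}(L+\frac1lA)|_V$ has $\operatorname{mult}_xD\ge\sigma_0$.*

*Proof.* After a finite base change, $V$ and $x$ are defined over $\mathbb K$. This changes neither the special fiber nor the fact that $W^lW_0$ extends. We regard $x$ as a section of $\mathcal V\to C$. Let $F=f^{-1}(z)$ be the fiber containing $x(s)$. Apply Theorem 4.1 with
$$\Lambda:=\ell/\rho\ge(v+1)(L\cdot x+3).$$
Let $\mathcal V_1$ be the blowup of $\mathcal V$ along $\mathcal I$. Let $P$ be its fiber over $s$, and put $E=E_0/\rho$. By Theorem 4.1(1), we have $0\le E\le\Lambda P$ and $E\cdot x=\Lambda$.

Fix $l$. Let $\mathcal V_2\to\mathcal V_1$ be the blowup of the base ideal of $H^0(\mathcal X,lL+A)$, and let $lM$ be the moving part. Then $M$ is nef, and $L+\frac1lA-M$ is effective and disjoint from the preimage of $U$. Moreover $\delta:=M^vP>0$, because $W^lW_0$ embeds $U$.

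*Step 1: $M-E$ is nef on all fibers.* Let $\Gamma$ be a curve in a fiber. If its image in $\mathcal X$ misses $F$, then $E\cdot\Gamma=0$. If its image lies in $F$, then $E\cdot\Gamma\le0$ by Theorem 4.1(3).

In the remaining case, let $b$ be the degree of the divisor that $\mathcal I_F$ cuts on the normalization of $\Gamma$. Then $E\cdot\Gamma\le b$ by Theorem 4.1(2). Choose $w\in W$ vanishing at $z$ and $u\in W_0$, neither identically zero on $\Gamma$. An extension of $w^lu$ gives a nonzero section of $lM|_\Gamma$ with at least $lb$ zeros. So $M\cdot\Gamma\ge b\ge E\cdot\Gamma$.

*Step 2: a big divisor.* We have $E\cdot M^v=0$, because $E$ maps into $F$, the divisor $M$ is pulled back from $\mathcal X$ near $E$, and $\dim F<v$. For $i<v$, Step 1 and the inequality $E\le\Lambda P$ give $E\cdot M^i(M-E)^{v-i}\le\Lambda\delta$. Therefore
$$(M-E)^{v+1}=M^{v+1}-\sum_{i=0}^vE\cdot M^i(M-E)^{v-i}\ge-v\Lambda\delta.$$
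Put $a=\frac v{v+1}\Lambda+1$. Then $(M-E+aP)^{v+1}\ge(v+1)\delta>0$. By Lemma 2.3, the divisor
$$B_l=L+\tfrac1lA-E+aP$$
is big on $\mathcal V_1$. On the other hand, for $l\gg0$,
$$B_l\cdot x=L\cdot x+\tfrac1lA\cdot x+1-\tfrac{\Lambda}{v+1}\le-1.$$

*Step 3: vanishing along $x$.* By Néron's smoothening process [BLR90, Chapter 3], after finitely many blowups in closed fibers of $\mathcal V_1$ the section $x$ lies in the smooth locus. This model does not depend on $l$. Let $\mathcal G$ be the conormal bundle of $x$ in it. Embed $\mathcal G$ in a sum of copies of a line bundle of degree $c>0$.

Take a nonzero section of $mB_l$, and let $j$ be its order along $x$. Its leading term is a nonzero section of $\operatorname{Sym}^j\mathcal G\otimes\mathcal O(mB_l)|_x$. Hence $jc\ge m$. Restricting to the generic fiber proves the proposition with $\sigma_0=1/c$. ∎

The next two lemmas show that suitable loci of high multiplicity are again saturated.

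**Lemma 5.4.** *Let $Y\subset X$ be a subvariety with $Y_s\cap U\neq\emptyset$. Suppose that no point of $Y_s\cap U$ is isolated in its fiber over $Z$. Then $L|_Y$ is not big.*

*Proof.* Otherwise $(mL-A)|_Y$ has a nonzero section $\tau$ for some $m>0$. After a base change, view $\tau$ as a rational section on the normalization of the closure of $Y$. Consider the components of the special fiber that meet the preimage of $U$. Replacing $\tau$ by a suitable $t^a\tau^b$ with $b>0$, we can arrange that it has no pole along any of them and is nonzero on one of them, say $G$.

Then $\tau$ is regular along the preimage of $U$. Through a general point of $G$ there is a complete curve that maps finitely into a fiber of $f$. On this curve $\tau$ is regular and nonzero, while $mL-A$ has negative degree. This is a contradiction. ∎

**Lemma 5.5.** *Let $V$ be saturated of dimension $v>g$, and let $0<\sigma\le1$. There is an integer $l=l(\sigma)$ with the following property. Let $m$ be a multiple of $l$, and let $\mathcal L$ be a linear subsystem of $\big|m(L+\frac1lA)|_V\big|$. Let $V'$ be an irreducible component of its base locus that meets the smooth locus of $V$, with $V'_s\cap U\ne\emptyset$. If all members of $\mathcal L$ have multiplicity at least $\sigma m$ along $V'$, then $V'$ is saturated.*

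*Proof.* For $l\mid m$, let $\widetilde V_{l,m}\to V$ be the blowup of the base ideal of the complete system $\big|m(L+\frac1lA)|_V\big|$, and let $mM_{l,m}$ be the moving part. There are countably many such blowups.

For $0\le i\le g-1$, let $V_i$ be the intersection of $V$ with $i$ very general members of $|A|$ on $\mathcal X$. Then $V_i$ is a variety, and on each blowup its strict transform represents $A^i$. Its specialization is the intersection of $V_s$ with these members. Since $V$ is saturated and $i<g$, Lemma 5.4 gives $\operatorname{vol}(V_i,L)=0$. By continuity of the volume we can choose $l$ such that, for all multiples $m$ of $l$,
$$M_{l,m}^{\,v-i}A^i\le\operatorname{vol}\big(V_i,L+\tfrac1lA\big)<\sigma^v\qquad(0\le i\le g-1).\tag{5.1}$$

Suppose that $V'$ is not saturated. Put
$$v'=\dim V',\qquad c=v-v',\qquad j=\max(0,v'-g+1),\qquad i=v'-j\le g-1.$$
Write $M=M_{l,m}$. The blowup is an isomorphism at all points that specialize into $U$, hence at the generic point of $V'$. Let $\widetilde V'$ be the strict transform. Lemma 2.2, applied to $c$ general members of $\mathcal L$, gives
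$$M^{v-i}A^i\ge\sigma^c\,\big(M^jA^i\cdot\widetilde V'\big).\tag{5.2}$$

The preimage under $f$ of an irreducible closed set $T$ is irreducible of dimension $\dim T+g$. Since $V'$ is not saturated, some component $G$ of $V'_s\cap U$ therefore has $\dim f(G)\ge j$. At a general point $x_0\in G$ we can choose a system of parameters for the special fiber of $\mathcal V'$ consisting of
$$w_1,\dots,w_j\in W\qquad\text{and}\qquad a_1,\dots,a_i\in H^0(\mathcal X,A).$$

Choose $u\in W_0$ with $u(x_0)\ne0$, and extend each $w_\nu^lu$ to $\tau_\nu\in H^0(\mathcal X,lL+A)$. Together with a uniformizer of the base, the $\tau_\nu$ and $a_\nu$ form a system of parameters of $\mathcal O_{\mathcal V',x_0}$ of multiplicity at least $l^j$. By the associativity formula for multiplicities, the $\tau_\nu$ and $a_\nu$ have isolated common zeros on $V'$, specializing to $x_0$, of total multiplicity at least $l^j$.

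The $\tau_\nu^{m/l}$ give sections of $mM$, so Lemma 2.2 yields $M^jA^i\cdot\widetilde V'\ge1$. Thus (5.2) contradicts (5.1). ∎

*Proof of Theorem 5.2.* Let $V$ be a saturated subvariety contained in none of the given sets, of minimal dimension $v$. If $v=g$, then $V_s\cap U$ is a finite union of fibers. Each of them is open and closed in the connected set $V_s$, and we are done.

Suppose that $v>g$. Take $V^\circ$ and $c_V$ from Lemma 2.4. By Lemma 2.1, there is a point $x\in V^\circ$ outside the given sets that specializes into $U$. Take a rational $\sigma_0\le1$ as in Proposition 5.3. Choose positive rational numbers $\sigma_1,\dots,\sigma_v$ successively so that, with $l_i=l(\sigma_i/2)$,
$$\sigma_{i+1}\le\frac{\sigma_i}2,\qquad c_V\,\sigma_{i+1}\le\frac1{2l_i}.$$
Then choose a large $l\ge2\max_il_i$. By Proposition 5.3, for sufficiently divisible $m$ there is a nonzero $\tau\in H^0(V,m(L+\frac1lA))$ with $\operatorname{mult}_x\tau\ge\sigma_0m$.

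The sets
$$T_i=\{y\in V^\circ:\operatorname{mult}_y\tau\ge\sigma_im\},\qquad0\le i\le v,$$
form an increasing chain of $v+1$ proper closed subsets containing $x$. Two consecutive ones, $T_i$ and $T_{i+1}$, have the same dimension at $x$. So they share an irreducible component through $x$. Let $V'$ be its closure.

Apply Lemma 2.4 with $j=\sigma_{i+1}m$, and add a suitable free system $|bA|$. Since $\frac1l+c_V\sigma_{i+1}\le\frac1{l_i}$, we obtain a subsystem of $\big|m(L+\frac1{l_i}A)|_V\big|$. It has $V'$ as a component of its base locus, and its members have multiplicity at least $\sigma_im/2$ along $V'$. By Lemma 5.5, $V'$ is saturated. As $x\in V'\subsetneq V$, this contradicts the minimality of $v$. ∎

To obtain sections from these subvarieties we need one more lemma.

**Lemma 5.6.** *Let $h\colon Y\to T$ be an equidimensional surjective morphism of projective varieties over an algebraically closed field. Suppose that $Y$ is normal, $T$ is smooth of dimension $d$, and the generic fiber $Y_\xi$ is geometrically integral. Let $L,A$ be Cartier divisors such that $L|_{Y_\xi}\sim0$ and $h^0(Y,lL+A)\ge cl^d$ for some $c>0$ and all $l\geq 1$. Then $\kappa(L)\ge d$.*

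*Proof.* We may assume that the divisor $L$ is vertical. Its components dominate prime divisors of $T$. Let $D$ be the largest $\mathbb Q$-divisor on $T$ with $G:=L-h^*D\ge0$. Then over each prime divisor $\Xi\subset T$ there is a component $\Xi'$ of $h^{-1}(\Xi)$ not contained in $G$.

Let $\mathcal E$ be the direct image on $T$ of $\mathcal O(A)|_{Y\setminus\operatorname{Supp}G}$. It agrees with $h_*\mathcal O(A)$ away from finitely many prime divisors $\Xi$. We claim that its stalk at each such $\Xi$ is finitely generated.

Indeed, $Y$ remains integral after base change to $\widehat{\mathcal O}_{T,\Xi}$. So the order along $\Xi'$ defines a norm on the finite-dimensional space $H^0(Y_\xi,A)\otimes\operatorname{Frac}\widehat{\mathcal O}_{T,\Xi}$. Its unit ball is a lattice, and it contains the stalk. This proves the claim.

Hence $\mathcal E$ embeds in $\mathcal O_T(H)^{\oplus b}$ for some divisor $H$ and some $b$. For sufficiently divisible $l$ we get
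$$cl^d\le h^0(Y,lL+A)\le h^0(T,\mathcal E(lD))\le b\,h^0(T,lD+H).$$
So $D$ is big, and $L\ge h^*D$ gives $\kappa(L)\ge d$. ∎

**Theorem 5.7.** *In Setting 5.1 we have $\kappa(X,L)\ge\dim Z$.*

*Proof.* We apply Theorem 5.2 to an auxiliary family, so that $L$ becomes trivial on the resulting subvarieties. Put
$$\mathcal X'=\mathbb P(\mathcal O(L)\oplus\mathcal O(2L)),\qquad L'=\mathcal O(1),\qquad W'=W\oplus W^2.$$
We have $H^0(\mathcal X',lL'+A)=\bigoplus_{i=0}^lH^0(\mathcal X,(l+i)L+A)$, so $(W')^lW_0$ extends. Let $A''$ be very ample on $\mathcal X'$. Then $(L',W')$ has the extension property with respect to $A+A''$ and $W_0\cdot H^0(\mathcal X',A'')|_{X'_s}$.

Let $\mathcal T\subset\mathcal X'$ be the complement of the two distinguished sections. It is a $\mathbb G_m$-bundle on which $L$ is trivial. Over $U$, the morphism that $W'$ defines on $\mathcal T$ is the base change of $f$ to the $\mathbb G_m$-bundle of $\mathcal O_Z(1)$. So Setting 5.1 holds for $\mathcal X'$, with the same fibers.

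A subvariety that specializes to one of these fibers misses both distinguished sections. By Theorem 5.2, the $g$-dimensional projective subvarieties of $\mathcal T_{\overline{\mathbb K}}$ do not all lie over a countable union of proper closed subsets of $X$. The Hilbert scheme has countably many components, so some irreducible flat family of such subvarieties dominates $X$.

Each member maps finitely to $X$, since $\mathcal T\to\mathcal X$ is affine. After cutting the parameter space by general hyperplanes, we may therefore assume that it has dimension $d=\dim X-g=\dim Z$. Take its closure in the Hilbert scheme, pass to a smooth projective alteration $T$ [dJ96], and let $Y$ be the normalization of the universal family over $T$.

Then $Y\to X$ is surjective, $Y\to T$ is equidimensional with geometrically integral generic fiber, and $L$ is trivial on that fiber. By the extension property,
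$$h^0(Y,lL+A)\ge h^0(X,lL+A)\ge\dim W^l\ge cl^d$$
for some $c>0$. Lemma 5.6 gives $\kappa(X,L)=\kappa(Y,L)\ge d$. ∎

## 6. Proofs

The following statement is common to all three theorems.

**Proposition 6.1.** *Let $\mathcal X\to C$ be a family, with geometric generic fiber $X$. Let $L$ be a Cartier divisor on $\mathcal X$ such that $L|_{X_s}$ is generically semiample, with $r=1$ and $\operatorname{irr}\le1$. If $(L,H^0(X_s,L))$ has the extension property, then $\kappa(X,L)=\kappa(X_s,L)$.*

*Proof.* The inequality $\le$ is upper semicontinuity. If $L|_{X_s}$ is big, the extension property gives $h^0(X,lL+A)\ge cl^{\dim X}$, so $L|_X$ is big.

Otherwise let $f\colon U\to Z$ be the morphism in the definition. Its generic fiber is geometrically irreducible, because $U$ is normal and $f_*\mathcal O_U=\mathcal O_Z$. Shrink $Z$ so that it is smooth, $f$ is flat with irreducible fibers, and the cohomology of $\mathcal O_U$ commutes with base change. We are then in Setting 5.1, and Theorem 5.7 applies. ∎

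*Proof of Theorem 1.3.* We may enlarge the ground field and replace $L$ by $rL$. By Fujita vanishing, there is a very ample divisor $A$ with $H^1(\mathcal X,lL+A-X_s)=0$ for all $l\ge0$. So the extension property holds, and Proposition 6.1 applies. ∎

*Proof of Theorem 1.2.* The family descends to a smooth projective family over $S_0=\operatorname{Spec}R_0$, where $R_0$ is a finitely generated $\mathbb F_p$-subalgebra of the DVR. We may assume that $\dim S_0>0$. Let $k$ be an uncountable algebraically closed field containing the residue field of $s$.

Then $s$ defines a $k$-point of some irreducible component of $S_0\times_{\mathbb F_p}k$. That component also has a $k$-point lying over the generic point of $S_0$. Join the two by an irreducible curve and normalize. We obtain a smooth projective family $\mathcal X^\circ\to C^\circ$ over a smooth $k$-curve. One of its closed fibers is $X_s\times k$, and its generic fiber has the same plurigenera as $X_\eta$.

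Let $C$ be the smooth completion of $C^\circ$. Write $K_{\mathcal X^\circ}$ as a difference of two very ample divisors, and let $\mathcal X$ be the normalized closure of $\mathcal X^\circ$ in the product of $C$ with the two corresponding projective spaces. Then $K_{\mathcal X^\circ}$ extends to a Cartier divisor $K$ on $\mathcal X$. After adding fibers over $C\setminus C^\circ$, we have $K\ge K_{\mathcal X}$. Now apply Propositions 3.3 and 6.1 to $L=r(K+2X_s)$.

For the last assertion, nefness passes from $X_s$ to $X_\eta$, and intersection numbers are constant. Hence
$$\nu(K_{X_\eta})=\nu(K_{X_s})=\kappa(X_s)=\kappa(X_\eta).\qquad∎$$

*Proof of Theorem 1.1.* We check the hypothesis of Theorem 1.2 on the geometric special fiber $Y$. Choose $r$ such that the image $\bar Z$ of the map given by $|rK_Y|$ has dimension $\kappa(Y)$ and its function field is algebraically closed in that of $Y$. If $\kappa(Y)=n$, the map is birational and the hypothesis holds with $\operatorname{irr}=0$.

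Let $\kappa(Y)=n-1$. On the normalized blowup $\widetilde Y$ of the base ideal, write $rK_Y=M+G$, where $M$ is the pullback of a hyperplane section of $\bar Z$ and $G$ is the fixed part. The generic fiber of $\widetilde Y\to\bar Z$ is a curve. If $G$ met it, then $G+bM$ would be big for $b\gg0$, and so would $K_Y$. Hence $G$ does not dominate $\bar Z$.

The support of $G$ is the preimage of the base locus. So, over a dense open subset of $\bar Z$, the blowup is an isomorphism, and $K_Y$ is generically semiample. By adjunction, the generic fiber is a regular curve whose dualizing sheaf is torsion. Thus $h^1(\mathcal O)=h^0(\mathcal O)=1$ on it, and $\operatorname{irr}(K_Y)=1$. ∎

## 7. Two examples

Let $E$ be an elliptic curve. In both examples the special fiber is $E\times\mathbb P^1$, and $L$ restricts to the pullback of $\mathcal O_{\mathbb P^1}(1)$. This restriction is semiample, with $\kappa=1$ and $\operatorname{irr}=1$.

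**Example 7.1 (a global condition is needed).** Let $\mathcal P$ be the Poincaré bundle on $E\times E$. Let $\mathcal X=\mathbb P(\mathcal O\oplus\mathcal P)$, mapping to the second factor, and let $L=\mathcal O(1)$. Then $L$ is nef on every fiber. On the generic fiber $\mathcal P$ has infinite order, so $\kappa(L)=0$ there. Thus nefness on $\mathcal X$ in Theorem 1.3 cannot be weakened to nefness on the fibers. For the canonical divisor, the missing global input is Proposition 3.3.

**Example 7.2 (positive characteristic is needed).** Work in characteristic zero. On $E\times\mathbb P^1$, consider the extension
$$0\to\mathcal O_E\boxtimes\mathcal O(1)\to\mathcal E\to\mathcal O\to0$$
with class $\xi\otimes t$, where $0\ne\xi\in H^1(E,\mathcal O_E)$ and $t$ is a linear form vanishing at $s\in\mathbb P^1$. The bundle $\mathcal E$ is nef, so $L=\mathcal O(1)$ is nef on $\mathcal X=\mathbb P(\mathcal E)$. On the generic fiber, $\mathcal E$ is the nonsplit self-extension of $\mathcal O_E$. Each of its symmetric powers has a one-dimensional space of sections [Ati57], so $\kappa(L)=0$ there. The step of our proof that fails for this family is (4.1).
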